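\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\X}{\mathcal{X}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\diam}{\operatorname{diam}}
\newcommand{\dv}{\operatorname{div}}

\title{Uniqueness of Ground States for Two-Component Attractive Bose-Einstein Condensates in Convex Traps}
\author{Claude}
\date{Autonomous unpublished manuscript}

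\begin{document}
\maketitle

\begin{abstract}
We consider two-component attractive Bose-Einstein condensates in $\R^2$ whose interspecies strength $\beta$ lies just below the collapse threshold $\beta^*$. Guo, Li, Wei and Zeng proved that the ground state is unique for $C^2$ traps which are almost homogeneous near isolated common zeros and satisfy a non-degeneracy condition. We prove that the ground state is unique and non-degenerate for \emph{every} pair of convex traps with a common zero. The traps may be non-smooth, infinitely degenerate or flat-bottomed, and convexity is only needed around the common zero set. For almost homogeneous traps we remove the $C^2$, growth and gradient hypotheses of the earlier theorem, and we bound the number of ground states. Two counterexamples show that convexity cannot be replaced by radial monotonicity, and that uniqueness does not extend to all $\beta<\beta^*$, even for concentric harmonic traps.
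\end{abstract}

\tableofcontents

\section{Introduction}

This paper deals with the Gross-Pitaevskii system
\begin{equation}\label{sys}
\begin{cases}
-\Delta u_1+V_1(x)u_1=\mu u_1+a_1u_1^3+\beta u_2^2u_1&\text{in }\R^2,\\
-\Delta u_2+V_2(x)u_2=\mu u_2+a_2u_2^3+\beta u_1^2u_2&\text{in }\R^2,
\end{cases}
\end{equation}
a model for a trapped two-component Bose-Einstein condensate (BEC) with chemical potential $\mu\in\R$. All interactions are attractive, that is, $a_1,a_2,\beta>0$. We always assume, for some $\alpha\in(0,1)$, that
\begin{equation}\label{V}
0\le V_i\in C^\alpha_{\rm loc}(\R^2),\qquad \lim_{|x|\to\infty}V_i(x)=\infty,\qquad Z:=\{V_1=V_2=0\}\ne\emptyset .
\end{equation}
Let $\X$ be the Hilbert space of real pairs $u=(u_1,u_2)$ with $\|u\|_\X^2=\sum_i\int(|\nabla u_i|^2+(1+V_i)u_i^2)<\infty$, and let $\M=\{u\in\X:\int(u_1^2+u_2^2)=1\}$. Writing $a_{ii}=a_i$ and $a_{12}=a_{21}=\beta$, we set
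\[
E_\beta(u)=\sum_{i=1}^2\int_{\R^2}\big(|\nabla u_i|^2+V_iu_i^2\big)-\frac12\sum_{i,j=1}^2a_{ij}\int_{\R^2}u_i^2u_j^2,
\qquad e(\beta)=\inf_{\M}E_\beta .
\]
A \emph{normalized solution} is a critical point of $E_\beta|_\M$, that is, an element of $\M$ solving \eqref{sys} for some $\mu$. A \emph{ground state} is a nonnegative minimizer of $e(\beta)$.

Let $w\in H^1(\R^2)$ be the positive radial solution of $\Delta w-w+w^3=0$ and put $a^*=\|w\|_2^2$. We fix $a_1,a_2\in(0,a^*)$ once and for all, and define
\[
\alpha_i=\sqrt{a^*-a_i},\qquad \beta^*=a^*+\alpha_1\alpha_2,\qquad
\gamma_1=\frac{\alpha_2}{\alpha_1+\alpha_2},\qquad \gamma_2=1-\gamma_1,\qquad \varphi=\frac{w}{\|w\|_2}.
\]
By the work of Bao and Cai \cite{BC} and of Guo, Li, Wei and Zeng \cite{GLWZ}, ground states exist exactly when $\beta<\beta^*$, and they concentrate on $Z$ as $\beta\nearrow\beta^*$. Theorem 1.5 of \cite{GLWZ} states that the ground state is unique for $\beta$ near $\beta^*$ under the following hypotheses:
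\begin{enumerate}
\item[(a)] $Z$ is finite, and near each of its points $V_i$ is asymptotic to a positive homogeneous function;
\item[(b)] one point of $Z$ is flatter than the others, and the associated function $H_j$ (see \eqref{H}) has exactly one critical point, which is non-degenerate;
\item[(c)] $V_i\in C^2(\R^2)$ grows at most exponentially, and at the flattest point $\nabla V_i$ has a homogeneous expansion with a remainder of higher order.
\end{enumerate}
Its proof uses local Pohozaev identities, following the one-component result of Guo, Lin and Wei \cite{GLW}; the blow-up analysis behind both papers goes back to Guo and Seiringer \cite{GS}.

Under hypotheses of the same kind, uniqueness was later obtained in a regime where $a_1\nearrow a^*$ \cite{GLWZ2} and for rotating condensates \cite{GLP}. Luo, Peng, Wei and Yan \cite{LPWY} treated one-component traps with a curve of critical points, assuming non-degeneracy conditions on derivatives up to order four. Multi-peak solutions of \eqref{sys} are studied in \cite{GY}. We refer to \cite{Grossi,LPPZ,ZZ} for degenerate potentials in problems without a mass constraint, and to \cite{HS} for radial scalar problems. Very recently Yu and Tang \cite{YT} settled the existence question at $\beta=\beta^*$ for harmonic traps with different centers. To our knowledge, outside the radial scalar setting, the available uniqueness theorems for concentrating trapped states all rest on a finite-order expansion of the trap. Our purpose is to prove uniqueness with no expansion at all.

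\subsection{Main results}

We call a normalized solution a \emph{non-degenerate local minimizer} if the Hessian of $E_\beta|_\M$ at that point is coercive on the tangent space, in the norm of $\X$.

\begin{thm}\label{thm1}
Let $V_1$ and $V_2$ be convex functions satisfying \eqref{V}. Then there exists $\beta_0<\beta^*$ such that, for every $\beta\in(\beta_0,\beta^*)$, the ground state is unique and is a non-degenerate local minimizer.
\end{thm}

None of (a), (b), (c) is assumed. The theorem covers anisotropic traps such as $x_1^2+x_2^4$, non-smooth traps, traps vanishing to infinite order, and traps of arbitrarily fast growth. It also covers flat-bottomed traps such as $\dist(x,K)^2$, with $K$ a segment or a rectangle. For these, the position of the spike along $K$ is decided by exponentially small forces. No relation between $V_1$ and $V_2$ is required beyond $Z\neq\emptyset$.

Theorem \ref{thm1} is a special case of a local result, which counts all solutions of small energy.

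\begin{defn}
A nonempty compact set $Z'\subset Z$ is a \emph{convex well} if $V_1$ and $V_2$ are convex on an open convex set $\Omega$ such that $Z\cap\Omega=Z'$ and $\{x:\dist(x,Z')\le\diam Z'\}\subset\Omega$.
\end{defn}

For an isolated point of $Z$, this only asks for convexity in some neighborhood.

\begin{thm}\label{thm2}
Assume \eqref{V}, and let $Z$ be the union of $l$ disjoint convex wells. Then there exist $\eta>0$ and $\beta_0<\beta^*$ such that, for every $\beta\in(\beta_0,\beta^*)$, there are exactly $l$ nonnegative normalized solutions with $E_\beta<\eta$, one concentrating at each well. They are positive and are non-degenerate local minimizers. Every other normalized solution with $E_\beta<\eta$ is obtained from them by changing the signs of components. In particular there are at most $l$ ground states.
\end{thm}

The method also strengthens \cite[Theorem 1.5]{GLWZ} for traps which are not convex. Suppose that $Z=\{z_1,\dots,z_l\}$ and
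\begin{equation}\label{hom}
V_i(z_j+x)=h_{ij}(x)+o(|x|^{p_j})\quad\text{as }x\to0,
\end{equation}
where $h_{ij}\ge0$ is continuous and homogeneous of degree $p_j>0$, and $h_{1j}+h_{2j}>0$ on $\R^2\setminus\{0\}$. Define the smooth functions
\begin{equation}\label{H}
H_j(y)=\int_{\R^2}(\gamma_1h_{1j}+\gamma_2h_{2j})(x+y)\,\varphi^2(x)\,dx ,
\end{equation}
and set
\[
p=\max_jp_j,\qquad \bar H=\min\{H_j(y):p_j=p,\ y\in\R^2\},\qquad \mathcal Y=\{(j,y):p_j=p,\ H_j(y)=\bar H\}.
\]

\begin{thm}\label{thm3}
Assume \eqref{V} and \eqref{hom}, and let $D^2H_j(y)$ be invertible for every $(j,y)\in\mathcal Y$. Then for $\beta<\beta^*$ close to $\beta^*$ there are at most $\#\mathcal Y$ ground states, and each is a non-degenerate local minimizer.
\end{thm}

Under (a), condition \eqref{hom} holds with $p_j$ the smaller of the two degrees at $z_j$, and (b) gives $\#\mathcal Y=1$. Thus Theorem \ref{thm3} contains \cite[Theorem 1.5]{GLWZ}. It drops (c) entirely, allows every degree $p>0$, and puts conditions only on the global minimum points of $H_j$. The idea of counting spikes through critical points of such functions is due to Grossi \cite{Grossi}.

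\begin{rem}
Let $V_1=V_2=\prod_{j=1}^n|x-z_j|^p$, where $p>0$ and the $z_j$ are the vertices of a regular polygon. It is shown in \cite{GLWZ} that there are at least $n$ ground states for $\beta$ near $\beta^*$. Here $H_j$ is a multiple of $\int|x+y|^p\varphi^2$. As $\varphi$ is strictly decreasing, this radial function is minimal only at $0$, and $\Delta H_j(0)=-C\int|x|^{p-1}(\varphi^2)'>0$. So there are exactly $n$ ground states.
\end{rem}

\begin{rem}
Take $V_1=V_2=V$, $a_1=a_2<a<a^*$ and $\beta=2a-a_1$. Then $E_\beta(u)\ge\int(|\nabla|u||^2+V|u|^2-\frac a2|u|^4)$, with equality if $u_1=u_2$. Hence every one-component ground state $v$ gives a ground state $(v,v)/\sqrt2$. By Theorem \ref{thm1}, the one-component ground state of \cite{GS,GLW} is therefore unique as $a\nearrow a^*$ for every convex trap.
\end{rem}

Our last result shows that two natural strengthenings of Theorem \ref{thm1} are false.

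\begin{thm}\label{thm4}
\begin{enumerate}
\item Let $0<\beta'<\beta^*$, $V_1=|x|^2$ and $V_2=K|x|^2$. If $K$ is large, there are at least two ground states for some $\beta\in[\beta',\beta^*)$.
\item There is a radial nondecreasing $V\in C^2(\R^2)$ such that $V_1=V$ and $V_2=2V$ satisfy \eqref{V} with $Z=\{0\}$, and there are at least two ground states for each term of a sequence $\beta_k\nearrow\beta^*$.
\end{enumerate}
\end{thm}

Instead of studying the difference of two solutions, we show that every solution of small energy is a non-degenerate local minimizer, and then use a classical connectedness argument. The Hessian is uniformly positive except along translations and dilations of the spike. Along these it is nonnegative up to negligible errors, which reflects the displacement convexity of the potential energy \cite{Mc}, but it may be exponentially small. Only the \emph{total} force on the condensate vanishes. The forces on the separate components couple translations to the transfer of mass between components, and this coupling lowers the Hessian. The main new ingredient, Proposition \ref{key}, bounds each of these forces by the averaged convexity of the traps \emph{in the same direction}.

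Section 2 describes states of small energy, and Section 3 proves the inequality for convex potentials. Theorems \ref{thm1}--\ref{thm3} are proved in Section 4, and Theorem \ref{thm4} in Section 5. The proofs of two lemmas of a more standard nature are placed in the Appendix.

\section{Mass Concentration of Low Energy States}

We use the following known facts.
\begin{enumerate}
\item[(F1)] The function $r^{1/2}e^rw(r)$ has a positive limit and $w'/w\to-1$ as $r\to\infty$ \cite{GNN,Kwong}. Thus $\varphi^2$ is comparable to $(1+|x|)^{-1}e^{-2|x|}$, $|\nabla\varphi|\le C\varphi$, and $\int_{|x|>r}\varphi^2\le Ce^{-2r}$.
\item[(F2)] One has $\frac{a^*}2\|v\|_4^4\le\|\nabla v\|_2^2\|v\|_2^2$ on $H^1(\R^2)$, and $\|\nabla\varphi\|_2^2=\frac{a^*}2\|\varphi\|_4^4=1$. If $v_k\ge0$, $\|v_k\|_2=1$, $\|\nabla v_k\|_2\to1$ and $\frac{a^*}2\|v_k\|_4^4\to1$, then suitable translates of $v_k$ converge to $\varphi$ in $H^1$ \cite{W,Lions,Kwong}.
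\item[(F3)] The operator $L_-=-\Delta+1-w^2$ is nonnegative. The kernel of $L_+=-\Delta+1-3w^2$ is spanned by $\partial_1w$ and $\partial_2w$, and $L_+(w+x\cdot\nabla w)=-2w$ \cite{W2,Kwong}.
\end{enumerate}
Put $\delta=\beta^*-\beta$ and $\V(u)=\sum_i\int V_iu_i^2$. As in \cite{GLWZ}, we split the energy as
\begin{equation}\label{split}
\begin{gathered}
E_\beta(u)=G(u)+\delta\int u_1^2u_2^2+\V(u),\\
G(u)=\int|\nabla u|^2-\frac{a^*}2\int|u|^4+\frac12\int(\alpha_1u_1^2-\alpha_2u_2^2)^2 .
\end{gathered}
\end{equation}
By (F2) applied to $|u|$, we have $G(u)\ge0$ if $\|u\|_2=1$. For $\delta>0$, the expression $\frac12(\alpha_1u_1^2-\alpha_2u_2^2)^2+\delta u_1^2u_2^2$ dominates a multiple of $|u|^4$. Hence
\begin{equation}\label{coer}
E_\beta(u)\ge c_\beta\|\nabla u\|_2^2+\V(u)\quad\text{on }\M,
\end{equation}
with $c_\beta>0$ independent of the traps. The embedding $\X\subset L^q\times L^q$ is compact for $2\le q<\infty$ \cite[Lemma 2.1]{GLWZ}. It follows that $e$ is continuous and nonincreasing on $(0,\beta^*)$. Also, ground states for $\beta_n\to\beta\in(0,\beta^*)$ subconverge in $L^4$ to a ground state for $\beta$.

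Set $S=(\sqrt{\gamma_1}\varphi,\sqrt{\gamma_2}\varphi)$. It solves \eqref{sys} with $V_i=0$, $\mu=-1$ and $\beta=\beta^*$, and $G(S)=0$. We call $u_k\in\M$ a \emph{low energy sequence} if $E_{\beta_k}(u_k)\to0$, where $\beta_k<\beta^*$ and $\beta_k\to\beta^*$. We pass to subsequences freely, and we often omit the index $k$.

\begin{lem}\label{conc}
Let $u_k$ be a low energy sequence. After changing the signs of components, there exist $\eps_k\to0$ and $y_k\in\R^2$ with $\dist(y_k,Z)\to0$ such that
\[
U_k:=\eps_ku_k(y_k+\eps_k\,\cdot)\to S\quad\text{in }H^1 .
\]
\end{lem}

\noindent\textbf{Proof.}
Suppose that $\|\nabla u_k\|_2$ is bounded along a subsequence. A weak limit $u\in\M$ then has $G(u)=\V(u)=0$. By (F2), $|u|>0$ almost everywhere, while $\V(u)=0$ forces compact support. Hence $\eps_k:=\|\nabla u_k\|_2^{-1}\to0$.

Now $\|U_k\|_2=\|\nabla U_k\|_2=1$ and $G(U_k)\to0$. By (F2) we can choose $y_k$ so that $|U_k|\to\varphi$ in $H^1$. A weak limit of $U_k$ has the form $\varphi n$ with $|n|=1$, and $\int(|\nabla\varphi|^2+\varphi^2|\nabla n|^2)\le1$. So $n$ is constant and the convergence is strong. The last term of $G$ gives $n_i^2=\gamma_i$. Finally $\sum_i\int_{B_1}V_i(y_k+\eps_kx)U_i^2\to0$, so $y_k$ is bounded and its limit points lie in $Z$.
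\qed\medskip

If the $u_k$ are normalized solutions, their multipliers satisfy
\begin{equation}\label{mu}
\mu_k=E_{\beta_k}(u_k)-\frac12\sum_{i,j}a_{ij}\int u_i^2u_j^2=-(1+o(1))\eps_k^{-2}.
\end{equation}
For solutions we therefore always take $\eps_k=(-\mu_k)^{-1/2}$. Then $U=U_k$ solves
\begin{equation}\label{resc}
-\Delta U_i+(1+P_i)U_i=q_iU_i,\qquad P_i(x)=\eps^2V_i(y_k+\eps x),\qquad q_i=\sum_ja_{ij}U_j^2 .
\end{equation}
We need the exact decay of $U$ out to distances of order $1/\eps$. The proof is in Appendix A.1.

\begin{lem}\label{decay}
Let $u_k$ be a low energy sequence of normalized solutions, and fix $R>0$. For large $k$ we have $0<U_i\le C\varphi$ in $\R^2$ and $|\nabla U|+|D^2U|\le C\varphi$ in $B_{R/\eps}$. Moreover $U\to S$ in $C^2_{\rm loc}$, and $\sup_{B_{R/\eps}}|U_i/\varphi-\sqrt{\gamma_i}|\to0$.
\end{lem}

In the rescaled variables, the Hessian of $E_\beta|_\M$ at $u_k$ is a positive multiple of
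\begin{equation}\label{Q}
\Q(\psi)=\sum_i\int\big(|\nabla\psi_i|^2+(1+P_i-q_i)\psi_i^2\big)-2\sum_{i,j}a_{ij}\int U_iU_j\psi_i\psi_j ,
\end{equation}
defined on $\T=\{\psi\in H^1\times H^1:\sum_i\int P_i\psi_i^2<\infty,\ \int U\cdot\psi=0\}$. We write $\Q(\cdot,\cdot)$ for the bilinear form, and $\Q_0$ for \eqref{Q} with $U=S$, $P_i=0$, $\beta=\beta^*$.

Let $\F$ be the space of vector fields $X(x)=b+tx$ with $b\in\R^2$ and $t\in\R$, normed by $\|X\|^2=|b|^2+t^2$. Put
\[
D_XU=X\cdot\nabla U+tU,\qquad \K=\{D_XS:X\in\F\}.
\]
Orthogonality always refers to $L^2$. The next lemma is the two-component form of Weinstein's coercivity estimate \cite{W2}. Versions of it, of Lemma \ref{conc}, and of the stability estimate used in Lemma \ref{path} are also proved in \cite[Section 3]{YT}.

\begin{lem}\label{lin}
For $\psi\perp\K$ we have $\Q_0(\psi)\ge c\|\psi\|_{H^1}^2-C(\int S\cdot\psi)^2$. If $\|S+\psi\|_2=1$ and $\|\psi\|_{H^1}\le1$, then
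\begin{equation}\label{taylor}
G(S+\psi)=\Q_0(\psi)+O(\|\psi\|_{H^1}^3).
\end{equation}
\end{lem}

\noindent\textbf{Proof.}
Formula \eqref{taylor} is the Taylor expansion of $G+\|\cdot\|_2^2$ at its critical point $S$. Since $G\ge0$ on the unit sphere, it gives $\Q_0\ge0$ on $S^\perp$. Writing $\psi=f(\sqrt{\gamma_1},\sqrt{\gamma_2})+g(-\sqrt{\gamma_2},\sqrt{\gamma_1})$, one computes
\[
\Q_0(\psi)=\langle L_+f,f\rangle+\langle L_-g,g\rangle+2\alpha_1\alpha_2\int\varphi^2g^2 .
\]
In particular $L_+\ge0$ on $w^\perp$. If $\psi\perp S$ and $\Q_0(\psi)=0$, then $g=0$ and $L_+f\in\R w$, so $\psi\in\K$ by (F3). As $\Q_0$ is the squared $H^1$ norm plus a compact form, it is coercive on $(\K\oplus\R S)^\perp$. Since $S\perp\K$, the first claim follows.
\qed\medskip

Let $S_{\lambda,y}=\lambda^{-1}S((\cdot-y)/\lambda)$. Fix a smooth cutoff $0\le\xi\le1$ which equals $1$ on $B_1$ and is supported in $B_2$. Let $T_{\lambda,y}\in\M$ be the $L^2$ normalization of $\xi(\cdot-y)S_{\lambda,y}$. After rescaling, $T_{\lambda,y}$ differs from $S$ by $O(e^{-1/\lambda})$ in $H^1$. With $\kappa_0=\int S_1^2S_2^2$, \eqref{taylor} gives, as $\lambda\to0$,
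\begin{equation}\label{trial}
E_\beta(T_{\lambda,y})=O(e^{-1/\lambda})+(\kappa_0+o(1))\delta\lambda^{-2}+\V(T_{\lambda,y}).
\end{equation}
Here $\V(T_{\lambda,y})\to0$ if also $\dist(y,Z)\to0$. The choice $\lambda=\delta^{1/4}$ shows that $e(\beta)\to0$ as $\beta\nearrow\beta^*$.

\begin{lem}\label{path}
Let $u_k\ge0$ be a low energy sequence, with $\eps_k$ and $y_k$ as in Lemma \ref{conc}. There exist $\lambda_k=(1+o(1))\eps_k$, $y_k'=y_k+o(\eps_k)$, and a path in $\M$ from $u_k$ to $T_k=T_{\lambda_k,y_k'}$ along which
\[
E_{\beta_k}\le CG(u_k)+Ce^{-1/\lambda_k}+(1+o(1))\big[\kappa_0\delta_k\lambda_k^{-2}+\max\{\V(u_k),\V(T_k)\}\big].
\]
\end{lem}

\noindent\textbf{Proof.}
The product $\int S\cdot S_{\lambda,y}$ equals $1$ only at $(\lambda,y)=(1,0)$, and it tends to $0$ as $(\lambda,y)$ leaves compact subsets of $(0,\infty)\times\R^2$. Hence $\|u_k-S_{\lambda,y}\|_2$ has a minimum point $(\lambda_k,y_k')$ of the stated form. Rescaled by these parameters, $u_k$ becomes $S+\psi$, where $\psi\to0$ in $H^1$, $\psi\perp\K$ and $\int S\cdot\psi=-\frac12\|\psi\|_2^2$. Lemma \ref{lin} gives $\|\psi\|_{H^1}^2\le C\lambda_k^2G(u_k)$.

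Take as path the $L^2$ normalization of $(1-s)u_k+sT_k$, $0\le s\le1$. The normalizing factor is $1+o(1)$. After rescaling, the path stays within $H^1$ distance $C(\|\psi\|_{H^1}+e^{-1/\lambda_k})$ of $S$. This controls the first two terms of \eqref{split}, by \eqref{taylor}. The third is controlled by the convexity of $\V$.
\qed

\section{A Weighted Inequality for Convex Potentials}

Let $d\nu=\varphi^2dx$, a probability measure. For a convex function $W$, the Hessian $D^2W$ is understood as a matrix-valued measure. All constants in this section are universal.

\begin{prop}\label{key}
There exist $\theta_0\in(0,1)$ and $C>0$ with the following property. Let $P_1,P_2\ge0$ be convex and $\Lambda$-Lipschitz on $\R^2$, with a common zero $z$. Let $\theta_1,\theta_2$ be measurable functions with $|\theta_i|\le\theta_0$ and $\int\theta_i\,d\nu=0$. Set
\[
W=P_1+P_2,\qquad d=1+|z|,\qquad F=\sum_i\int\nabla P_i\,(1+\theta_i)\,d\nu ,
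\]
and for $X=b+tx\in\F$ set $N(X)=\int\big(D^2W[X,X]+t^2W\big)d\nu$. Then
\begin{equation}\label{keyineq}
\sum_i\int(X\cdot\nabla P_i-tP_i)^2d\nu\le Cd^3\big(\Lambda N(X)+|b|^2|F|^2\big).
\end{equation}
\end{prop}

\noindent\textbf{Proof.}
We may assume that $P_i$ is smooth with bounded Hessian. Indeed, replace it by $f_\tau(P_i*\varrho_\tau)$. Here $\varrho_\tau$ is a mollifier supported in $B_\tau$, and $f_\tau$ is smooth and convex, vanishes on $(-\infty,\Lambda\tau]$ and has slope $1$ on $[2\Lambda\tau,\infty)$. The hypotheses are preserved. As $\tau\to0$ the functions converge uniformly, and by convexity their gradients converge almost everywhere. The quantity $N(X)$ converges as well, because the derivatives can be moved onto the weight.

Write $K_r=[-r,r]^2$, $N=N(X)$, $\Pi=\int W d\nu$ and $\kappa=\int|\nabla W|d\nu$. By (F1), $\int_s^\infty r\varphi^2dr\le Cs\varphi^2(s)$ for $s\ge1/2$. Integration along rays therefore gives the first of the inequalities
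\begin{equation}\label{hardy}
\int|f|\,d\nu\le C\int_{K_1}|f|+C\int|\nabla f|\,d\nu,\qquad
\int|f-\bar f|\,d\nu\le C\int|\nabla f|\,d\nu ,
\end{equation}
where $\bar f$ is the Lebesgue mean of $f$ on $K_3$. The second follows from the first and the Poincar\'e inequality on $K_3$.

Every convex $P$ satisfies $|P(x)-m|+|\nabla P(x)|\le C\int_{B_1(x)}|P-m|$ for each constant $m$ \cite[Section 6.3]{EG}. We apply this to $P_i$ with $m=0$, and to $W$ with $m$ a local mean. We obtain
\begin{equation}\label{basic}
\kappa\le C\min\{\Lambda,\Pi\},\qquad \sup_{K_3}(P_i+|\nabla P_i|)\le C\Pi,\qquad \sup_{K_3}|\nabla W|\le C\kappa .
\end{equation}
Integration by parts gives
\begin{equation}\label{lap}
\int\Delta W\,d\nu\le C\kappa,\qquad \int|x|^2\Delta W\,d\nu\le C\Lambda .
\end{equation}
We also use $t^2\Pi\le N$, the inequalities $0\le D^2P_i\le D^2W$, and the Cauchy-Schwarz inequality for nonnegative matrices.

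\medskip\noindent\emph{Step 1. Reduction to a local bound.}
Let $g=X\cdot\nabla P_i-tP_i$. Then $\nabla g=D^2P_i\,X$, so $|\nabla g|^2\le D^2W[X,X]\,\Delta P_i$. Put $I=\int|g||\nabla g|d\nu$ and $J=\int g^2d\nu$. The Cauchy-Schwarz inequality and an integration by parts give
\[
I^2\le N\int g^2\Delta P_i\,d\nu\le C\Lambda N(I+J).
\]
By \eqref{hardy}, $J\le C\sup_{K_1}g^2+CI$. Hence $J\le C\sup_{K_1}g^2+C\Lambda N$.

On $K_1$ we have $P_i+|\nabla P_i|\le C\min\{\Pi,d\Lambda\}$, so $|g-b\cdot\nabla P_i|^2\le Cd\Lambda N$ there. This settles the case $b=0$. Otherwise, by rotation and homogeneity in $X$, we may take $b=(0,1)$. It remains to prove
\begin{equation}\label{goal}
\sup_{K_1}|\partial_2P_i|\le Cd^{3/2}\sigma,\qquad\text{where }\sigma=\sqrt{\Lambda N}+|F| .
\end{equation}
If $|t|\ge1/4$, this follows from $\sup_{K_1}|\nabla P_i|^2\le C\Lambda\Pi$. So let $|t|<1/4$. Reflecting in the $x_2$-axis, we may also assume that $z=(z_1,z_2)$ has $z_1\ge0$.

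\medskip\noindent\emph{Step 2. The derivative $\partial_2P_i$ is almost constant.}
Since $\nabla\partial_2P_i=D^2P_i\,X-tD^2P_i\,x$, we have
\[
|\nabla\partial_2P_i|\le\big(D^2W[X,X]\,\Delta W\big)^{1/2}+|t||x|\Delta W .
\]
Let $f_i$ be the mean of $\partial_2P_i$ on $K_3$. From \eqref{hardy}--\eqref{lap},
\begin{equation}\label{mean}
\int\big(|\partial_2P_i-f_i|+|\nabla\partial_2P_i|\big)d\nu\le C\sqrt{N\kappa}+C\sqrt{t^2\kappa\Lambda}\le C\sigma .
\end{equation}
The fundamental theorem of calculus in $x_1$ then gives $\int_{-3}^3|\partial_2P_i(x_1,s)-f_i|\,ds\le C\sigma$ for every $|x_1|\le3$. As $\partial_2P_i$ is monotone in $s$, this yields the first of the estimates
\begin{equation}\label{osc}
\sup_{K_2}|\partial_2P_i-f_i|\le C\sigma,\qquad |f_1+f_2|\le C\sigma,\qquad \int|\partial_2W|\,d\nu\le C\sigma .
\end{equation}
The other two follow from \eqref{mean} and the definition of $F$. So the sum $f_1+f_2$ is under control, and we must bound its two terms separately.

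\medskip\noindent\emph{Step 3. If the bottom of the valley is far away, then $\kappa$ is small.}
For $|s|\le2$, let $\ell(s)$ be the smallest minimum point of $W(\cdot,s)$ on $[0,z_1]$. The function $\ell$ is lower semicontinuous. We claim that
\begin{equation}\label{slope}
\kappa\le C\sqrt d\,\sigma+C\Lambda e^{-2\ell(s)}\qquad\text{for every }|s|\le2 .
\end{equation}
This is clear if $\ell(s)=0$. If $\ell(s)>0$, convexity gives $\partial_1W(x_1,s)\le0$ for all $x_1\le\ell(s)$.

For $y,h\ge0$ we have $|(x_1,y+h)|-|(x_1,y)|\ge|(x_1,h)|-|x_1|\ge h^2/(2|x_1|+h)$. Hence (F1) gives
\[
\int_y^\infty\varphi^2(x_1,y')\,dy'\le C(1+|x_1|)^{1/2}\varphi^2(x_1,y)
\]
for $y\ge0$, and therefore also for $y\ge-2$. The symmetric bound for $\int_{-\infty}^y$ holds when $y\le2$. In the strip $|x_1|\le\ell(s)\le d$ we have
\[
(\partial_1W)_+(x_1,x_2)\le\Big|\int_s^{x_2}|\partial_1\partial_2W(x_1,y)|\,dy\Big| ,
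\]
and outside it we use $|\nabla W|\le2\Lambda$. Fubini's theorem and \eqref{mean} now give
\[
\int(\partial_1W)_+\,d\nu\le C\sqrt d\,\sigma+C\Lambda e^{-2\ell(s)} .
\]
Since $\int\theta_i\,d\nu=0$, \eqref{hardy} and \eqref{lap} give
\[
\Big|\int\partial_1W\,d\nu\Big|\le|F|+\theta_0\sum_i\int|\partial_1P_i-\overline{\partial_1P_i}|\,d\nu\le\sigma+C\theta_0\kappa .
\]
Finally $\kappa\le2\int(\partial_1W)_+d\nu+|\int\partial_1Wd\nu|+\int|\partial_2W|d\nu$. This proves \eqref{slope} when $\theta_0$ is small.

Put $\bar\ell=\sup\ell\le d$. By \eqref{slope}, either $\kappa\le C\sqrt d\,\sigma$ or
\begin{equation}\label{alt}
\kappa\le C\Lambda e^{-2\bar\ell}.
\end{equation}
In the first case, $0\le P_i\le W\le(x-z)\cdot\nabla W\le Cd\kappa$ on $K_3$. Then $|\nabla P_i|\le Cd\kappa$ on $K_1$, which gives \eqref{goal}. We assume \eqref{alt} from now on.

\medskip\noindent\emph{Step 4. Moving to the bottom of the valley.}
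Let $\Sigma=\{(x_1,s):|s|\le2,\ 0\le x_1\le\ell(s)\}$. Since $\partial_1W(\ell(s),s)\le0$ when $\ell(s)>0$, \eqref{basic} and (F1) give
\[
\int_\Sigma\partial_1^2W\,dx\le\int_{-2}^2|\partial_1W(0,s)|\,ds\le C\kappa,\qquad
\int_\Sigma D^2W[X,X]\,dx\le Cd\,e^{2\bar\ell}N .
\]
On $\Sigma$ we have $X=(tx_1,1+ts)$ with $1+ts\ge1/2$, and
\[
(1+ts)\,\partial_1\partial_2P_i=D^2P_i[(1,0),X]-tx_1\partial_1^2P_i .
\]
By \eqref{alt} and \eqref{basic}, $(t\bar\ell\kappa)^2\le Ct^2\Pi\cdot\Lambda\bar\ell^2e^{-2\bar\ell}\le C\Lambda N$. Using \eqref{alt} again, we get
\[
\int_\Sigma|\partial_1\partial_2P_i|\,dx\le C\big(\kappa\,d\,e^{2\bar\ell}N\big)^{1/2}+C|t|\bar\ell\kappa\le C\sqrt d\,\sigma .
\]
Together with \eqref{osc}, this provides a function $m\ge0$ such that
\begin{equation}\label{prop}
|\partial_2P_i(x_1,s)-f_i|\le m(s)\ \text{ on }\Sigma,\qquad \int_{-2}^2m(s)\,ds\le C\sqrt d\,\sigma .
\end{equation}

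The function $\omega(s)=W(\ell(s),s)=\min_{[0,z_1]}W(\cdot,s)$ is convex and nonnegative. Minimality gives $(\ell(s)-z_1)\partial_1W(\ell(s),s)\le0$. So $W\le(x-z)\cdot\nabla W$, \eqref{osc} and \eqref{prop} imply
\[
\omega(s)\le|s-z_2|\,|\partial_2W(\ell(s),s)|\le Cd\,(m(s)+\sigma).
\]
By convexity, $\max_{[-1,1]}\omega\le\int_{-2}^2\omega\le Cd^{3/2}\sigma$.

Let $s_*$ minimize $\ell$ on $[-1,1]$, and choose $\iota=\pm1$ with $s_*+\iota\in[-1,1]$. The segment $\{\ell(s_*)\}\times[-1,1]$ lies in $\Sigma$. Hence, for both $i$,
\[
0\le P_i(\ell(s_*),s_*+\iota)\le\omega(s_*)+\iota f_i+\int_{-2}^2m\le\iota f_i+Cd^{3/2}\sigma .
\]
Since $|f_1+f_2|\le C\sigma$, we conclude that $|f_i|\le Cd^{3/2}\sigma$. With \eqref{osc} this proves \eqref{goal}.
\qed

\section{Uniqueness of Minimizers as $\beta\nearrow\beta^*$}

Let $u_k$ be a low energy sequence of normalized solutions, rescaled as in \eqref{resc}. Fix $R>0$ and put $L=R/\eps$. Let $0\le\chi\le1$ be a smooth cutoff which equals $1$ on $B_L$, is supported in $B_{L+1}$, and has derivatives bounded uniformly in $k$. Note that $P_i\le C\eps^2$ on $B_{L+1}$. For $X\in\F$ define
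\[
\zeta_X=\chi D_XU+\tfrac12(X\cdot\nabla\chi)U .
\]
Since $2U_i(\zeta_X)_i=\dv(\chi U_i^2X)$, we have $\zeta_X\in\T$. These modes are built from the exact solution, and for this reason the errors below are exponentially small.

\begin{lem}\label{ident}
Uniformly for $X\in\F$ and $\psi\in\T$,
\begin{align}
\Q(\zeta_X,\psi)&=\sum_i\int P_i\,X\cdot\nabla(\chi U_i\psi_i)+O\big(Le^{-L}\|X\|\,\|\psi\|_{H^1(\R^2\setminus B_L)}\big),\label{cross}\\
\Q(\zeta_X)&=\frac12\sum_i\int P_i\,X\cdot\nabla\dv(\chi U_i^2X)+O\big(L^2e^{-2L}\|X\|^2\big).\label{diag}
\end{align}
\end{lem}

\noindent\textbf{Proof.}
Apply $X\cdot\nabla+3t$ to \eqref{resc} in the sense of distributions. This operator turns $\Delta U$ into $\Delta D_XU$, and it turns the cubic term into its linearization at $U$ applied to $D_XU$. Testing with $\chi\psi$, we find
\[
\Q(D_XU,\chi\psi)=\sum_i\int P_i\,X\cdot\nabla(\chi U_i\psi_i)-2t\int\chi U\cdot\psi .
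\]
Since $\psi\in\T$, the last term equals $2t\int(1-\chi)U\cdot\psi$. The integrands of $\Q(D_XU,\chi\psi)$ and $\Q(\zeta_X,\psi)$ differ only on $B_{L+1}\setminus B_L$. There both are $O(L\|X\|\varphi(|\psi|+|\nabla\psi|))$, by Lemma \ref{decay}. So \eqref{cross} follows from (F1).

Now take $\psi=\zeta_X$, whose $H^1(\R^2\setminus B_L)$ norm is $O(Le^{-L}\|X\|)$. Removing the outer factor $\chi$ from $\chi\dv(\chi U_i^2X)$ costs $O(L^2e^{-2L}\|X\|^2)$. This gives \eqref{diag}.
\qed

\begin{lem}\label{crit}
Suppose that there are $c>0$ and positive definite quadratic forms $N_k$ on $\F$ such that, uniformly for $X\in\F$ and $\psi\in\T$,
\[
\Q(\zeta_X)\ge cN_k(X),\qquad \Q(\zeta_X,\psi)^2\le o(1)N_k(X)\|\psi\|_{H^1}^2 .
\]
Then $u_k$ is a non-degenerate local minimizer for large $k$.
\end{lem}

\noindent\textbf{Proof.}
By Lemma \ref{decay}, $\zeta_X\to D_XS$ in $L^2$. So for large $k$ every element of $\T$ can be written as $\zeta_X+\psi$, with $\psi\in\T$ and $\psi\perp\K$. Since $U\to S$ in $H^1$, we have $\int S\cdot\psi=o(1)\|\psi\|_2$ and
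\[
\Q(\psi)=\Q_0(\psi)+\sum_i\int P_i\psi_i^2+o(1)\|\psi\|_{H^1}^2 .
\]
Lemma \ref{lin} and the hypotheses give $\Q(\zeta_X+\psi)\ge c'\big(N_k(X)+\|\psi\|_{H^1}^2+\sum_i\int P_i\psi_i^2\big)$. For each large $k$, this is coercivity on $\T$.
\qed\medskip

We pass from non-degeneracy to uniqueness by a standard deformation argument (cf.\ \cite{S}), which is written out in Appendix A.2.

\begin{lem}\label{flow}
Let $\beta<\beta^*$, and let $\mathcal C$ be a connected component of $\{u\in\M:E_\beta(u)<c\}$. If every normalized solution in $\mathcal C$ is a non-degenerate local minimizer, then $\mathcal C$ contains exactly one normalized solution.
\end{lem}

\subsection{Proof of Theorems \ref{thm1} and \ref{thm2}}

Theorem \ref{thm1} is the case $l=1$, $\Omega=\R^2$ of Theorem \ref{thm2}, so we prove the latter. Let $Z_1,\dots,Z_l$ be the wells; each is a convex set. Steps 1--3 show that, in any low energy sequence of normalized solutions, $u_k$ is a non-degenerate local minimizer for large $k$.

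We may assume that $\dist(y_k,Z_j)\to0$ for a fixed $j$. Let $R_0=\diam Z_j$. Choose $r>0$ so that $K=\{\dist(\cdot,Z_j)\le R_0+4r\}$ lies in the set $\Omega$ of this well, and take $R=R_0+3r$. For large $k$, $B_{R+\eps}(y_k)\subset K$. Let $M$ be a Lipschitz constant of $V_1$ and $V_2$ on $K$, and define
\[
\hat V_i(x)=\min_{x'\in K}\big(V_i(x')+M|x-x'|\big),\qquad \hat P_i(x)=\eps^2\hat V_i(y_k+\eps x).
\]
The functions $\hat P_i\ge0$ are convex and $M\eps^3$-Lipschitz on $\R^2$, and they agree with $P_i$ on $B_{L+1}$. They have a common zero $z$ with $|z|=\dist(y_k,Z_j)/\eps$. Thus $d=1+|z|$ satisfies
\begin{equation}\label{small}
\eps^3d^3\to0 .
\end{equation}
Put
\[
\rho_i=\chi U_i^2+(1-\chi)\gamma_i\varphi^2,\qquad m_i=\int\rho_i,\qquad \theta_i=\frac{\rho_i}{m_i\varphi^2}-1 .
\]
Then $\int\theta_i\,d\nu=0$. By Lemma \ref{decay}, $m_i\to\gamma_i$ and $\theta_i\to0$ uniformly. We use Proposition \ref{key} for the pair $m_1\hat P_1$, $m_2\hat P_2$ with $\Lambda=M\eps^3$, and we denote by $W$, $F$, $N_k$ the corresponding quantities.

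Multiply \eqref{resc} by $\chi\nabla U_i$, sum over $i$, and integrate by parts. All terms but one contain $\nabla\chi$, so
\begin{equation}\label{force}
\sum_i\int\chi U_i^2\,\nabla P_i=O(e^{-2L}),\qquad\text{and hence}\quad F=\sum_i\int\rho_i\nabla\hat P_i=O(e^{-2L}).
\end{equation}

\noindent\emph{Step 1. The cutoff errors are negligible.} We claim that, for every $n$,
\begin{equation}\label{negl}
L^ne^{-2L}\|X\|^2\le o(1)N_k(X)\quad\text{uniformly on }\F .
\end{equation}
Let $V=V_1+V_2$ and $\mathcal O=\{\dist(\cdot,Z_j)<r\}$. Consider the fixed nonnegative form
\[
X'=b'+t'x\ \longmapsto\ \int_{\mathcal O}\big(D^2V[X',X']+t'^2V\big).
\]
It is positive definite. Indeed, if it vanishes at $X'\neq0$, then $t'=0$, and $V$ is affine on each chord of $\mathcal O$ parallel to $b'$. On a chord through a point of $Z_j$, $V$ is nonnegative with an interior zero, so it vanishes identically. This is impossible, because $Z\cap\mathcal O=Z_j$ is compact.

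For large $k$ we have $\mathcal O\subset B_{R_0+2r}(y_k)$. Change variables by $x'=y_k+\eps x$, so that $t'=t/\eps$ and $b'=b-t'y_k$. Then $\|X'\|\ge c\|X\|$, and (F1) gives
\[
N_k(X)\ge c\,\eps\, e^{-2(R_0+2r)/\eps}\,\eps^2\int_{\mathcal O}\big(D^2V[X',X']+t'^2V\big)\ge c\,\eps^3e^{2r/\eps}e^{-2L}\|X\|^2 .
\]
This proves \eqref{negl}.

\medskip\noindent\emph{Step 2. The diagonal term.}
After two integrations by parts, the main term of \eqref{diag} becomes
\[
\frac12\sum_i\int\big(D^2P_i[X,X]+3t\,X\cdot\nabla P_i\big)\chi U_i^2 .
\]
Write $X=t(x-z)+X(z)$. Convexity gives $(x-z)\cdot\nabla P_i\ge P_i$ on $B_{L+1}$. By \eqref{force}, the constant vector $X(z)$ contributes $O(Le^{-2L}\|X\|^2)$. Since $U_i\ge c\varphi$ on $B_L$, we obtain
\[
\Q(\zeta_X)\ge c\int_{B_L}\big(D^2W[X,X]+t^2W\big)d\nu-CL^2e^{-2L}\|X\|^2 .
\]
The measure $\Delta W$ has mass at most $C\Lambda$ on each unit ball, and $W\le2\Lambda|x-z|$. So the part of $N_k(X)$ coming from $\R^2\setminus B_L$ is $O(L^2e^{-2L}\|X\|^2)$. By \eqref{negl}, $\Q(\zeta_X)\ge cN_k(X)$ for large $k$.

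\medskip\noindent\emph{Step 3. The cross term.}
The main term of \eqref{cross} equals
\[
-\sum_i\int\big[(X\cdot\nabla P_i-tP_i)+3tP_i\big]\chi U_i\psi_i .
\]
We use $U_i\le C\varphi$, the bound $P_i\le C\eps^2$ on $B_{L+1}$, Proposition \ref{key} and \eqref{force}. They give
\[
\Q(\zeta_X,\psi)^2\le C\Big[(\eps^3d^3+\eps^2)N_k(X)+(d^3e^{-4L}+L^2e^{-2L})\|X\|^2\Big]\|\psi\|_{H^1}^2 .
\]
By \eqref{small} and \eqref{negl}, the bracket is $o(1)N_k(X)$. So Lemma \ref{crit} applies.

\medskip\noindent\emph{Step 4. Counting.}
Fix pairwise disjoint open neighborhoods $\mathcal O_j$ of the wells. We say that $u\in\M$ \emph{belongs to} $Z_j$ if $\int_{\mathcal O_j}|u|^2>1/2$. Arguing by contradiction with Lemmas \ref{conc}, \ref{decay} and Steps 1--3, we find $\eta_0>0$ such that the following holds for $\beta$ near $\beta^*$:
\begin{itemize}
\item every $u\in\M$ with $E_\beta(u)<\eta_0$ belongs to some well;
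\item every normalized solution with $E_\beta<\eta_0$ is a non-degenerate local minimizer whose components do not vanish anywhere.
\end{itemize}
The conditions of belonging to the various wells are open and mutually exclusive. So all points of a connected subset of $\{E_\beta<\eta_0\}$ belong to the same well.

We claim that, for some $\eta\in(0,\eta_0]$ and all $\beta$ near $\beta^*$, at most one nonnegative normalized solution with $E_\beta<\eta$ belongs to each well. Otherwise there are two low energy sequences $u_k\ne\tilde u_k$ of such solutions, with the same $\beta_k$, belonging to the same $Z_j$. Lemma \ref{path} joins them to $T_{\lambda_k,y_k'}$ and $T_{\tilde\lambda_k,\tilde y_k'}$ by paths of energy $o(1)$, because \eqref{split} gives $G(u_k)\to0$ and $\delta_k\lambda_k^{-2}\to0$, and likewise for $\tilde u_k$.

Join $(\lambda_k,y_k')$ to $(\tilde\lambda_k,\tilde y_k')$ by a straight segment. Along it $\lambda\to0$ and $\delta_k\lambda^{-2}\to0$ uniformly. Since $Z_j$ is convex, also $\dist(y,Z_j)\to0$ uniformly. By \eqref{trial}, $E_{\beta_k}(T_{\lambda,y})=o(1)$ on the segment. So $u_k$ and $\tilde u_k$ lie in one component of $\{E_{\beta_k}<\eta_0\}$ for large $k$. This contradicts Lemma \ref{flow} and proves the claim.

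Finally, let $y\in Z_j$ and $\lambda=\delta^{1/4}$. For $\beta$ near $\beta^*$, the state $T_{\lambda,y}$ belongs to $Z_j$ and has energy below $\eta$. By Lemma \ref{flow}, its component in $\{E_\beta<\eta\}$ contains a normalized solution. This solution belongs to $Z_j$, and it is positive after a change of signs.
\qed

\subsection{Proof of Theorem \ref{thm3}}

The set $\mathcal Y$ is finite, because $H_j\to\infty$ at infinity and non-degenerate minimum points are isolated. Put $\tau=\delta^{1/(p+2)}$. Let $s_0$ be the unique minimum point of $\kappa_0s^{-2}+\bar Hs^p$ on $(0,\infty)$, and let $m_0$ be the minimum value. If $p_j=p$, then \eqref{trial}, \eqref{hom} and dominated convergence give
\begin{equation}\label{up}
\begin{gathered}
\V(T_{s\tau,\,z_j+s\tau y})=\tau^p\big(s^pH_j(y)+o(1)\big),\\
E_\beta(T_{s\tau,\,z_j+s\tau y})=\tau^p\big(\kappa_0s^{-2}+s^pH_j(y)+o(1)\big),
\end{gathered}
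\end{equation}
locally uniformly in $(s,y)$. Hence $e(\beta)\le(m_0+o(1))\tau^p$.

\medskip\noindent\emph{Step 1. Location.}
Let $u_k$ be normalized solutions with
\begin{equation}\label{near}
E_{\beta_k}(u_k)\le(m_0+o(1))\tau_k^p .
\end{equation}
We argue as in \cite[Section 3.1]{GLWZ}. Along a subsequence, $y_k\to z_j$. The second term of \eqref{split} is $(\kappa_0+o(1))\delta\eps^{-2}$, so $\eps\ge c\tau$. Since $U_i\ge c$ on $B_1$, \eqref{hom} gives $\V(u_k)\ge c(\eps+|y_k-z_j|)^{p_j}$. It follows that $p_j=p$ and, along a subsequence, that $\eps/\tau\to s\in(0,\infty)$ and $(y_k-z_j)/\eps\to\bar y$. By Fatou's lemma, $\liminf\tau^{-p}\V(u_k)\ge s^pH_j(\bar y)$. Comparison with \eqref{near} yields
\begin{equation}\label{loc}
(j,\bar y)\in\mathcal Y,\qquad s=s_0,\qquad G(u_k)=o(\tau^p),\qquad \V(u_k)=(s_0^p\bar H+o(1))\tau^p .
\end{equation}

\noindent\emph{Step 2. Non-degeneracy.}
Take $R=1$. We have $\eps^{-p-2}P_i\to h_{ij}(\cdot+\bar y)$ pointwise, and $\eps^{-p-2}P_i\le C(1+|x|)^p$ on $B_{L+1}$. So \eqref{cross} gives $|\Q(\zeta_X,\psi)|\le C\eps^{p+2}\|X\|\|\psi\|_{H^1}$.

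Let $h=(\gamma_1h_{1j}+\gamma_2h_{2j})(\cdot+\bar y)$. By \eqref{diag} and Lemma \ref{decay},
\[
2\eps^{-p-2}\Q(\zeta_X)\to\int h\,X\cdot\nabla\dv(\varphi^2X)=\big\langle X\cdot\nabla(X\cdot\nabla h+2th),\varphi^2\big\rangle ,
\]
where the derivatives of $h$ are tempered distributions. Write $X=v+t(x+\bar y)$ with $v\in\R^2$. Euler's identity for $h$ and for $\partial_vh$ gives
\[
X\cdot\nabla(X\cdot\nabla h+2th)=\partial_v^2h+(2p+1)t\,\partial_vh+p(p+2)t^2h .
\]
Since $\nabla H_j(\bar y)=0$, the limit equals $D^2H_j(\bar y)[v,v]+p(p+2)\bar Ht^2$, which is positive definite. Lemma \ref{crit} applies with $N_k(X)=\eps^{p+2}\|X\|^2$. So solutions satisfying \eqref{near} are non-degenerate local minimizers for large $k$.

\medskip\noindent\emph{Step 3. Counting.}
Suppose that there are more than $\#\mathcal Y$ ground states along a sequence $\beta_k\nearrow\beta^*$. Then two of them, $u_k\neq\tilde u_k$, have the same limit $(j,\bar y)$ along a subsequence. Join them as in Section 4.1, by the paths of Lemma \ref{path} and a segment of parameters. By \eqref{up} and \eqref{loc}, the whole path lies in $\{E_{\beta_k}<c_k\}$ for some $c_k=(m_0+o(1))\tau_k^p$. By Step 2, for large $k$ all normalized solutions in this set are non-degenerate local minimizers. This contradicts Lemma \ref{flow}.
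\qed

\section{Non-uniqueness of Minimizers}

\noindent\textbf{Proof of Theorem \ref{thm4} (1).}
Let $e_1>0$ be the minimum of $E_\beta$ over the states $(u_1,0)\in\M$. It is attained, it does not depend on $\beta$ or $K$, and $e(\beta)\le e_1$. By \eqref{coer} there is $M$, independent of $K$, such that $\|u\|_4<M$ whenever $u\in\M$ and $E_{\beta'}(u)\le e_1$.

Let $u$ be a ground state for some $\beta<\beta^*$, with $\|u\|_4\le M$. By the first equality in \eqref{mu}, $\mu\le e_1$. Testing the second equation of \eqref{sys} with $u_2$ and using (F2), we get
\[
\|\nabla u_2\|_2^2+K\|xu_2\|_2^2\le e_1\|u_2\|_2^2+CM^2\|u_2\|_4^2\le\tfrac12\|\nabla u_2\|_2^2+C_M\|u_2\|_2^2 .
\]
On the other hand, $\frac12\|\nabla u_2\|_2^2+K\|xu_2\|_2^2\ge\sqrt{2K}\|u_2\|_2^2$. If $\sqrt{2K}>C_M$, then $u_2=0$, and so $e(\beta)=e_1$.

For such $K$ we have in particular $e(\beta')=e_1$. Since $e$ is continuous and tends to $0$ at $\beta^*$, there is a largest $\beta_K\in[\beta',\beta^*)$ with $e(\beta_K)=e_1$. For $\beta\in(\beta_K,\beta^*)$, all ground states satisfy $\|u\|_4>M$. Letting $\beta\searrow\beta_K$, we obtain a ground state for $\beta_K$ with $\|u\|_4\ge M$. A nonnegative minimizer $(u_1,0)$ of $e_1$ is also a ground state for $\beta_K$, and its $L^4$ norm is less than $M$.
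\qed

\medskip\noindent\textbf{Proof of Theorem \ref{thm4} (2).}
Let $\vartheta$ be smooth and nondecreasing, with $\vartheta=0$ on $[0,\frac12]$ and $\vartheta=1$ on $[1,\infty)$. Set $r_0=\frac12$, $r_{n+1}=r_n^{13}$, and
\[
V(x)=(|x|-1)_+^3+\sum_{n\ge0}r_n^3\,\vartheta(|x|/r_n).
\]
The series converges in $C^2$, and $V>0$ away from the origin. On the annulus $r_{k+1}\le|x|\le r_k/2$, the function $V$ equals a constant $v_k$ comparable to $r_k^{39}$.

Suppose that the ground state is unique for all $\beta$ near $\beta^*$. Then it is radial, and it depends continuously on $\beta$ in $L^4$. By \eqref{mu}, its multiplier is continuous in $\beta$ and tends to $-\infty$. We can therefore choose $\beta_k\to\beta^*$ so that $\eps_k=r_k^2$. Since $u_k$ is even, Lemma \ref{conc} forces $y_k/\eps_k\to0$, and we may take $y_k=0$. Then, for $i=1,2$,
\[
P_i=i\,\pi_k\quad\text{for }r_k^{11}\le|x|\le\frac1{2r_k},\qquad 0\le P_i\le i\,\pi_k\quad\text{for }|x|\le r_k^{11},
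\]
where $\pi_k=\eps_k^2v_k$ is comparable to $r_k^{43}$.

Take $R=1$ and $X=x$. The function $\Phi_i=x\cdot\nabla\dv(\chi U_i^2x)$ has integral zero, so $P_i$ may be replaced by $P_i-i\pi_k$ in \eqref{diag}. By Lemma \ref{decay} and $\nabla U_i(0)=0$, we have $|\Phi_i|\le C|x|^2\varphi^2$. Hence
\[
|\Q(\zeta_X)|\le C\pi_kr_k^{44}+Ce^{-1/(2r_k)}=o(\pi_k^2).
\]
Now consider the variation
\[
\psi=\Big(\frac{\xi U_1}{\int\xi U_1^2},\,-\frac{\xi U_2}{\int\xi U_2^2}\Big)\in\T ,
\]
which transfers mass between the components; $\xi$ is the cutoff of Section 2. We have $\Q(\psi)\le C$. Since $\int x\cdot\nabla f=-2\int f$ for compactly supported $f$, \eqref{cross} gives
\[
\Q(\zeta_X,\psi)=(-2+4+o(1))\pi_k .
\]
At a minimizer $\Q\ge0$ on $\T$, and so $\Q(\zeta_X,\psi)^2\le\Q(\zeta_X)\Q(\psi)=o(\pi_k^2)$. This is a contradiction.
\qed

\appendix
\section{Appendix}

\subsection{Proof of Lemma \ref{decay}}

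We have $U_i\to\sqrt{\gamma_i}\varphi>0$ and $q_i\to w^2$ in $L^2$. Hence $\|q_i\|_{L^2(\{U_i<0\})}\to0$. Testing \eqref{resc} with the negative part $U_i^-$ gives $\|U_i^-\|_{H^1}^2\le o(1)\|U_i^-\|_4^2$. So $U_i\ge0$ for large $k$.

Since $-\Delta U_i\le q_iU_i$, the local bound for subsolutions \cite[Theorem 8.17]{GT} gives
\[
\sup_{B_1(x)}U_i\le C\big(\|U_i\|_{L^2(B_2(x))}+\|q_iU_i\|_{L^2(B_2(x))}\big).
\]
The sequence converges in $L^2\cap L^6$. So $U_i$ is bounded and tends to $0$ at infinity, uniformly in $k$. The functions $P_i$ tend to $0$ in $C^\alpha(B_{2R/\eps})$. By interior $W^{2,q}$ and Schauder estimates, $U$ is a classical solution and $U\to S$ in $C^2_{\rm loc}$. The strong maximum principle gives $U_i>0$. Comparison with $Ce^{-|x|/2}$ outside a large ball gives $q_i\le Ce^{-|x|}$.

Let $\mathcal L_i=-\Delta+1+P_i-q_i$ and $r=|x|$. For radial $f$,
\[
\varphi^{-1}\mathcal L_i(\varphi f)=-f''-\Big(\frac1r+\frac{2w'}w\Big)f'+(w^2-q_i+P_i)f .
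\]
By (F1), the coefficient of $f'$ tends to $2$. Put
\[
f_+=1-e^{-r/2},\qquad f_-=1+e^{-r/2}-A\eps^2r .
\]
Fix $A$ large, depending on $R$, and then any sufficiently large $r_1$. For large $k$ we have $1+P_i-q_i>0$ and $\mathcal L_i(\varphi f_+)\ge0$ on $r\ge r_1$. We also have $\mathcal L_i(\varphi f_-)\le0$ on $r_1\le r\le2R/\eps$, because $P_i\le C\eps^2$ there. Then $\varphi f_--2\varphi(2R/\eps)$ is a subsolution on this annulus, and it is negative on the outer boundary. The maximum principle, together with the convergence on $r=r_1$, gives
\[
\frac{\sqrt{\gamma_i}-o(1)}{1+e^{-r_1/2}}\big(\varphi f_--2\varphi(2R/\eps)\big)\le U_i\le\frac{\sqrt{\gamma_i}+o(1)}{1-e^{-r_1/2}}\,\varphi f_+ .
\]
The lower bound holds on the annulus, and the upper bound for all $r\ge r_1$. In particular $U_i\le C\varphi$ on $\R^2$.

On $r\le R/\eps$, both $A\eps^2r$ and $\varphi(2R/\eps)/\varphi(r)$ tend to $0$ uniformly. Letting first $k\to\infty$ and then $r_1\to\infty$ proves the uniform convergence of $U_i/\varphi$. Finally, Schauder estimates for $\mathcal L_iU_i=0$ on unit balls give $|\nabla U|+|D^2U|\le C\varphi$ on $B_{R/\eps}$.
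\qed

\subsection{Proof of Lemma \ref{flow}}

The set $\M$ is a smooth closed hypersurface of $\X$, and by \eqref{coer} the sublevel sets of $E_\beta|_\M$ are bounded. The gradient of $\|u\|_2^2$ at $u\in\M$ has norm at least $2/\|u\|_\X$. So the gradient of $E_\beta|_\M$ is bounded and Lipschitz on bounded subsets of $\M$. By the compact embedding, it equals $2u$ plus a compact map on such sets. Hence the negative gradient flow exists for all positive times and preserves $\mathcal C$, and the Palais-Smale condition holds.

Every trajectory in $\mathcal C$ therefore accumulates at a critical point in $\mathcal C$. This point is a non-degenerate local minimizer, so it is asymptotically stable and the trajectory converges to it. The basins of attraction of the critical points thus divide $\mathcal C$ into disjoint nonempty open sets. As $\mathcal C$ is connected, there is exactly one basin.
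\qed

\end{document}
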